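\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\scr}[1]{\mathscr{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SN}{\mathbb S_N}
\newcommand{\K}{\mathscr K}
\newcommand{\I}{\mathscr I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\allowdisplaybreaks

\title{\bf Donsker--Varadhan Large Deviations for Tagged Particles in Kac's Hard Sphere Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tagged particle in Kac's $N$-particle gas is usually described by the linear Boltzmann equation, but propagation of chaos does not justify this for events whose probability is exponentially small in time. We prove a large deviation principle for the occupation measure of $k=o(N)$ tagged particles up to time $t$, where $N$ and $t$ diverge at arbitrary relative rates. For hard spheres and $k=o(\sqrt N)$, the rate function is that of the linear Boltzmann process, uniformly in the initial configuration. The order $\sqrt N$ is sharp. For the stationary gas we compute the rate function in all the remaining regimes, and show that it has a phase transition caused by the concentration of energy on one particle. The results cover isotropic hard potentials and the nonlinear Boltzmann process as well.
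\end{abstract}

\section{Introduction}

Let $(Y_N)$ be random variables in a Polish space $E$ and let $a_N\to\infty$. One says that $Y_N$ satisfies the LDP (large deviation principle) with speed $a_N$ and rate function $I:E\to[0,\infty]$ if the sets $\{I\le r\}$, $r<\infty$, are compact and
$$-\inf_{A^o}I\le\liminf_{N\to\infty}\frac{\log\PP(Y_N\in A)}{a_N}\le\limsup_{N\to\infty}\frac{\log\PP(Y_N\in A)}{a_N}\le-\inf_{\bar A}I$$
for all Borel sets $A$, see \cite{DZ}. We are concerned with the LDP for the particle system by which Kac \cite{Kac} proposed to derive the homogeneous Boltzmann equation and its long time behaviour. For hard spheres, propagation of chaos was proved by Sznitman \cite{Sz}, and uniformly in time by Mischler and Mouhot \cite{MM}. Those results describe typical trajectories. Work on rare trajectories falls into two groups.

\paragraph{LDP on a fixed time interval.} The speed is the number $N$ of particles. An upper bound is due to L\'eonard \cite{Le}. Heydecker \cite{He} and Basile, Benedetto, Bertini and Caglioti \cite{BBBC} showed that a macroscopic amount of energy can be stored in $o(N)$ particles at a finite cost on this scale. The behaviour of the resulting rate function on long time intervals is analysed in \cite{BBBH}. For tagged particles in a Rayleigh gas, see \cite{Fo}.

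\paragraph{LDP in long time.} The Donsker--Varadhan theory \cite{DV} treats the occupation measure of one Markov process up to time $t$, with speed $t$. Ren and Wang \cite{RW} extended it to dissipative McKean--Vlasov equations by replacing the law of the solution with its limit. For mean-field diffusions, a joint LDP with speed $Nt$ has been obtained in \cite{BS,DR}. At that speed the behaviour of $o(N)$ given particles is not seen.

\

In this paper we ask whether the kinetic description of tagged particles is correct for long time large deviations. In physics, such deviations are computed from the linear Boltzmann equation with a Maxwellian background, see for instance \cite{VWT}. This amounts to letting $N\to\infty$ before $t\to\infty$. If instead $t$ is much larger than $N$, an event of probability $\e^{-ct}$ may change the state of the whole gas, and errors which are polynomially or even exponentially small in $N$ cannot be neglected. As far as we know, it has been open whether the two limits commute, even for one tagged particle.

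We answer this question for any number $k=o(N)$ of tagged particles. For hard spheres the limits commute when $k=o(\sqrt N)$, and they do not when $k$ exceeds a critical multiple of $\sqrt N$.

\paragraph{Main idea of the study.} We compare the tagged particles with independent particles in a frozen Maxwellian background. Since $k=o(N)$, the gas is close to some Maxwellian for most of the time, except on an event which is negligible at speed $kt$. This is a superexponential estimate in the sense of \cite{KOV}. The temperature of that Maxwellian is not determined, because fast particles can hide energy. The main step is a test function which gives at once the cost of steering the tagged particles and the exact cost per unit time of hiding energy, see Theorem \ref{TM}. It exponentiates a moment of order less than two, and the computation is a variant of Povzner's \cite{Po}. For the lower bound we suppress the collisions of one fast particle, a device related to those in \cite{He,BBBC}, and let it return its energy in finitely many steps.

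\paragraph{The framework.} Spaces $\scr P(E)$ of probability measures carry the weak topology, and $\mu(g)=\int g\dd\mu$. Fix $\gamma\in(0,1]$. The value $\gamma=1$ corresponds to hard spheres. Let $\mathrm d\sigma$ be the uniform probability measure on the unit sphere of $\R^3$, and write
$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,$$
$$\Delta g=g(v')+g(v_*')-g(v)-g(v_*).$$
Kac's process $V(s)=(V_1(s),\dots,V_N(s))$ lives on the sphere
$$\SN=\Big\{V=(v_1,\dots,v_N)\in(\R^3)^N:\ \sum_iv_i=0,\ \sum_i|v_i|^2=3N\Big\}$$
and has generator
$$\Omega_NF(V)=\frac1N\sum_{i<j}|v_i-v_j|^\gamma\int\{F(V^{ij\sigma})-F(V)\}\dd\sigma,$$
where $V^{ij\sigma}$ results from the collision of $(v,v_*)=(v_i,v_j)$. It is reversible for the uniform probability measure $\pi_N$ on $\SN$. The empirical measures $\mu_V=\frac1N\sum_i\delta_{v_i}$ and $\mu_s^N=\mu_{V(s)}$ belong to the compact set
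$$\K=\{\mu\in\scr P(\R^3):\ \mu(v)=0,\ \mu(|v|^2)\le3\}.$$
Let $M_\theta$, $\theta\in[0,1]$, be the centred Gaussian measure with covariance $\theta\,\mathrm{Id}$, so that $M_0=\delta_0$. The equilibrium of the gas is $M_1$.

The linear Boltzmann operator with background $\mu\in\K$ is
$$\scr A_\mu g(v)=\iint|v-v_*|^\gamma\{g(v')-g(v)\}\dd\sigma\,\mu(\mathrm dv_*).$$
For a bounded Borel function $w$, let
$$\ell_w(\mu,v)=-\e^{-w(v)}\scr A_\mu\e^w(v)=\iint|v-v_*|^\gamma\{1-\e^{w(v')-w(v)}\}\dd\sigma\,\mu(\mathrm dv_*),$$
which is concave in $w$. The Donsker--Varadhan functional at temperature $\theta$ is
\begin{equation}\label{J}
J_\theta(\nu)=\sup_{w\in C_c(\R^3)}\int\ell_w(M_\theta,v)\,\nu(\mathrm dv),\qquad\nu\in\scr P(\R^3).
\end{equation}
An explicit formula is given in Lemma \ref{LJ}.

Throughout the paper, $k=k_N$ and $t=t_N$ satisfy $1\le k=o(N)$ and $t\to\infty$. We study the occupation measure of the first $k$ particles, alone and jointly with the state of the gas:
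$$L_N=\frac1{kt}\sum_{i\le k}\int_0^t\delta_{V_i(s)}\dd s,\qquad\Gamma_N=\frac1{kt}\sum_{i\le k}\int_0^t\delta_{(\mu_s^N,V_i(s))}\dd s.$$
Positive constants $c,C$ do not depend on $N$ or on the configuration, and may change from line to line.

Section 2 contains the main results and some examples. In Section 3 we prepare estimates on the linear Boltzmann operator, on the relaxation of the gas and on fast particles. The main results are proved in Section 4.

\section{Main results and Examples}

We consider two situations:
\begin{enumerate}
\item[1)] $k=o(N^{\gamma/2})$ and the initial distribution is arbitrary;
\item[2)] $k=o(N)$ and the gas is stationary.
\end{enumerate}
We do not treat $k$ of order $N$, the case $\gamma\le0$, or kernels without angular cutoff.

\subsection{Few tagged particles}

By a solution of the Boltzmann equation we mean a continuous path $(f_s)$ in $\K$ such that, for all $g\in C_b(\R^3)$,
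\begin{equation}\label{BE}
f_s(g)=f_0(g)+\int_0^s\scr Q(f_r,g)\dd r,\qquad\scr Q(\mu,g):=\frac12\iiint|v-v_*|^\gamma\Delta g\dd\sigma\,\mu(\mathrm dv)\mu(\mathrm dv_*).
\end{equation}
It is called conservative if $f_s(|v|^2)$ is constant. Given a conservative solution, let $X(s)$ be the jump process with time dependent generator $\scr A_{f_s}$. It does not explode, since $\scr A_\mu|\cdot|\le C(1+|\cdot|)$ for $\mu\in\K$. When $X(0)$ has law $f_0$, it is the nonlinear Boltzmann process of \cite{Ta,Sz}.

\begin{thm}\label{T1}
\begin{enumerate}
\item[$(1)$] Let $k=o(N^{\gamma/2})$. For any sequence of initial distributions on $\SN$, $L_N$ satisfies the LDP with speed $kt$ and rate function $J_1$.
\item[$(2)$] Let $(f_s)$ be a conservative solution with $f_0(|v|^2)=3$. For any law of $X(0)$, the measure $\frac1t\int_0^t\delta_{X(s)}\dd s$ satisfies the LDP with speed $t$ and rate function $J_1$.
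\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} As the initial distributions are arbitrary, the bounds in (1) are uniform over $\SN$. Neither chaos nor a moment condition is required at time $0$. As the sequence $t_N\to\infty$ is also arbitrary, a diagonal argument gives the same bounds, for fixed $k$, when the limits in $N$ and $t$ are taken successively in either order.

\paragraph{Example 2.1.} Let $k=1$ and $g\in C_b(\R^3)$. By Varadhan's lemma,
$$\lim_{N,t\to\infty}\frac1t\log\E_V\,\e^{\int_0^tg(V_1(s))\dd s}=\sup_\nu\{\nu(g)-J_1(\nu)\}$$
uniformly in $V\in\SN$. The right-hand side is the value predicted by the linear Boltzmann equation.

\subsection{Many tagged particles}

The following condition always holds along a subsequence.
\begin{enumerate}
\item[$(H)$] The limits $\displaystyle\alpha=\lim_{N\to\infty}\frac{N^{\gamma/2}}k$ and $\displaystyle\beta=\lim_{N\to\infty}\frac N{kt}$ exist in $[0,\infty]$.
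\end{enumerate}
We use the convention $0\cdot\infty=0$ and set
$$\lambda(\theta)=\{3(1-\theta)\}^{\gamma/2},\qquad h(\theta)=\frac32\log\frac1\theta,\qquad\theta\in[0,1].$$
If $\Gamma\in\scr P(\K\times\R^3)$ has the form
\begin{equation}\label{form}
\Gamma=\int_{[0,1]}\delta_{M_\theta}\otimes\nu_\theta\ \rho(\mathrm d\theta)
\end{equation}
for a probability measure $\rho$ and a probability kernel $(\nu_\theta)$, let
\begin{equation}\label{I}
\I(\Gamma)=\int_{[0,1]}\{J_\theta(\nu_\theta)+\alpha\lambda(\theta)\}\,\rho(\mathrm d\theta)+\beta h(\min\operatorname{supp}\rho).
\end{equation}
Otherwise let $\I(\Gamma)=\infty$.

\begin{thm}\label{T2}
Assume $(H)$ and let $V(0)$ have law $\pi_N$. Then $\Gamma_N$ satisfies the LDP with speed $kt$ and rate function $\I$. Consequently, $L_N$ satisfies the LDP with speed $kt$ and rate function
$$I_{\alpha,\beta}(\nu)=\inf\{\I(\Gamma):\ \Gamma(\K\times\cdot)=\nu\}.$$
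\end{thm}

\paragraph{Remark 2.2.} The gas has temperature $\theta$ when one particle holds the fraction $1-\theta$ of the energy. Such a configuration has probability about $\e^{-Nh(\theta)}$, and the fast particle collides at rate about $N^{\gamma/2}\lambda(\theta)$. The first cost is paid only once, at the lowest temperature visited. The second is paid for as long as the gas stays cold.

\

The next result tells exactly when the linear Boltzmann equation gives the correct rate function. Let
$$\Lambda(\theta)=\sup\{J_1(\nu)-J_\theta(\nu):\ \nu(|v|^\gamma)<\infty\}.$$

\begin{thm}\label{T3}
We have $0<\Lambda(\theta)\le C(1-\theta)$ for $\theta\in[0,1)$. Moreover $I_{\alpha,\beta}\le J_1$, and the two functions coincide if and only if
\begin{equation}\label{crit}
\alpha\lambda(\theta)+\beta h(\theta)\ge\Lambda(\theta),\qquad\theta\in[0,1).
\end{equation}
In particular, $\alpha_c:=\sup_{[0,1)}\Lambda/\lambda$ and $\beta_c:=\sup_{(0,1)}\Lambda/h$ belong to $(0,\infty)$, and
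$$I_{\alpha,0}=J_1\iff\alpha\ge\alpha_c,\qquad\quad I_{0,\beta}=J_1\iff\beta\ge\beta_c.$$
\end{thm}

\paragraph{Example 2.2.} Consider hard spheres with $k=\lfloor N^a\rfloor$ and $t=N^b$, where $0\le a<1$ and $b>0$. If $a<\frac12$ or $a+b<1$, the rate function of $L_N$ is $J_1$, which vanishes only at $M_1$. If $a>\frac12$ and $a+b>1$, it is $I_{0,0}$, which vanishes at every mixture of the measures $M_\theta$, $\theta\in[0,1]$.

\paragraph{Example 2.3.} Consider hard spheres with $k\sim\sqrt N/\alpha$ and $t/\sqrt N\to\infty$. We compute the cost of keeping the tagged particles almost at rest. Lemma \ref{LJ} gives $J_\theta(\delta_0)=\sqrt{8\theta/\pi}$, so by concavity in $\theta$,
$$I_{\alpha,0}(\delta_0)=\min_{\theta\in[0,1]}\Big\{\sqrt{8\theta/\pi}+\alpha\sqrt{3(1-\theta)}\Big\}=\min\Big\{\sqrt{8/\pi},\ \sqrt3\,\alpha\Big\}.$$
Once $k/\sqrt N$ exceeds $\sqrt{3\pi/8}$, it is cheaper to stop the whole gas than to shield the tagged particles from it.

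\section{Preparations}

In this section we study the functionals $J_\theta$, the distance of $\mu_s^N$ to the Maxwellians, and the collisions of fast particles.

\subsection{The linear Boltzmann operator}

The velocity $v'$ is uniformly distributed on a sphere of diameter $|v-v_*|$. The part of this sphere inside a ball of radius $R$ lies in a cap of area at most $4\pi R^2$. Hence
\begin{equation}\label{cap}
\int1_{\{|v'|\le R\}}\dd\sigma\le1\wedge\frac{4R^2}{|v-v_*|^2}\le\frac{(2R)^\gamma}{|v-v_*|^\gamma}.
\end{equation}
We also have $\int|v'|^2\dd\sigma=\frac12(|v|^2+|v_*|^2)$.

\begin{lem}\label{L1}
\begin{enumerate}
\item[$(1)$] For $w\in C_c(\R^3)$, the function $\ell_w$ is bounded and continuous on $\K\times\R^3$. The supremum in \eqref{J} may be restricted to a countable set which does not depend on $(\theta,\nu)$.
\item[$(2)$] For $w_*(v)=\log\{2-(1+|v|^2)^{-\gamma/4}\}$ we have $\ell_{w_*}(\mu,v)\ge c|v|^{\gamma/2}-C$ on $\K\times\R^3$.
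\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w$ vanish outside $\{|v|\le R\}$. Boundedness is clear for $|v|\le R$ and follows from \eqref{cap} for $|v|>R$. Continuity holds because $|v_*|^\gamma$ is uniformly integrable on $\K$. The same bounds show that $w\mapsto\ell_w$ is continuous for the uniform norms when $R$ is fixed, which gives the last assertion.

(2) By Jensen's inequality,
$$\scr A_\mu\e^{w_*}(v)\le\int|v-v_*|^\gamma\Big\{(1+|v|^2)^{-\gamma/4}-\Big(1+\frac{|v|^2+|v_*|^2}2\Big)^{-\gamma/4}\Big\}\mu(\mathrm dv_*).$$
This is bounded for $|v|\le5$. For $|v|>5$, the set $\{|v_*|\le|v|/2\}$ has $\mu$-measure at least $\frac12$, and on it the integrand is at most $-c|v|^{\gamma/2}$. Elsewhere the integrand is at most $(3|v_*|)^\gamma$. It remains to note that $1\le\e^{w_*}\le2$.
\end{proof}

Write $\scr A_{M_\theta}g=K_\theta g-a_\theta g$, where $a_\theta(v)=\int|v-v_*|^\gamma M_\theta(\mathrm dv_*)$ and $K_\theta$ is a positive kernel. Let $\theta>0$. By detailed balance, the measure $m_\theta(\mathrm dv,\mathrm dv')=M_\theta(\mathrm dv)K_\theta(v,\mathrm dv')$ is symmetric. Moreover, $K_\theta(v,\cdot)$ is equivalent to Lebesgue measure. Indeed, with $z=v_*-v$ we have $v'-v=\frac12(z+|z|\sigma)$. For fixed $\sigma$ this is a diffeomorphism from the complement of a half-line onto $\{y:y\cdot\sigma>0\}$, with inverse $y\mapsto2y-|y|^2\sigma/(y\cdot\sigma)$.

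For $\nu\in\scr P(\R^3)$ with Lebesgue decomposition $\nu=fM_\theta+\nu^\perp$, let
$$G_\theta(\nu)=\int\sqrt{f(v)f(v')}\,m_\theta(\mathrm dv,\mathrm dv').$$
We put $G_0=0$, and $\nu_{\theta,w}=\e^{2w}M_\theta/M_\theta(\e^{2w})$. The next lemma adapts the formula of \cite{DV} for reversible processes to measures which may be singular.

\begin{lem}\label{LJ}
\begin{enumerate}
\item[$(1)$] $J_\theta(\nu)$ is finite if and only if $\nu(|v|^\gamma)<\infty$. In this case
$$J_\theta(\nu)=\nu(a_\theta)-G_\theta(\nu),\qquad\limsup_{\theta\downarrow0}J_\theta(\nu)\le J_0(\nu).$$
\item[$(2)$] Let $\theta>0$ and $w\in C_c(\R^3)$. Then $J_\theta(\nu)=\nu(\ell_w(M_\theta,\cdot))$ if and only if $\nu=\nu_{\theta,w}$.
\item[$(3)$] If $\theta>0$ and $J_\theta(\nu)<\infty$, there are $w_n\in C_c(\R^3)$ such that $\nu_{\theta,w_n}\to\nu$ and $\limsup_nJ_\theta(\nu_{\theta,w_n})\le J_\theta(\nu)$.
\end{enumerate}
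\end{lem}

\begin{proof}
We write $\ell_w$ for $\ell_w(M_\theta,\cdot)$, and note that it does not change when a constant is added to $w$.

(1) Since $\ell_w\le a_\theta$, we have $J_\theta(\nu)\le\nu(a_\theta)\le\nu(|v|^\gamma)+C\theta^{\gamma/2}$. Take $\e^w=(1+|v|^2)\wedge R$. Then $\ell_w\ge0$ where $1+|v|^2\ge R$, and elsewhere
$$\ell_w(v)\ge\int|v-v_*|^\gamma\frac{|v|^2-|v_*|^2}{2(1+|v|^2)}M_\theta(\mathrm dv_*)\ge c|v|^\gamma-C.$$
Letting $R\to\infty$ proves the first assertion. From now on let $\nu(|v|^\gamma)<\infty$.

If $\theta=0$, then $|v'|<|v|$ for almost all $\sigma$ when $v\ne0$. For $\e^w=\{(|v|\vee R^{-1})\wedge R\}^n$ we have $\ell_w\ge0$, and $\ell_w\to|v|^\gamma$ on $\{R^{-1}<|v|\le R\}$ as $n\to\infty$. So $J_0(\nu)=\nu(|v|^\gamma)=\nu(a_0)$. This also gives the inequality for $\theta\downarrow0$.

Let $\theta>0$. Every bounded Borel function is a bounded $(\nu+M_\theta)$-a.e.\ limit of functions in $C_c(\R^3)$. By dominated convergence, the supremum in \eqref{J} may therefore be taken over bounded Borel $w$. With $r=\e^{w(v')-w(v)}$, the symmetry of $m_\theta$ yields
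\begin{equation}\label{sym}
\nu(\ell_w)=\nu(a_\theta)-\frac12\int\{f(v)r+f(v')r^{-1}\}\dd m_\theta-\nu^\perp(\e^{-w}K_\theta\e^w)\le\nu(a_\theta)-G_\theta(\nu).
\end{equation}
Now let $\e^{w}=n$ on a Lebesgue null set carrying $\nu^\perp$, and $\e^{w}=(\sqrt f\vee n^{-1})\wedge n$ elsewhere. The term with $\nu^\perp$ tends to $0$ as $n\to\infty$, since $\e^w/n\le1$ and $\e^w/n\to0$ Lebesgue-a.e. Unless $f(v)=f(v')=0$, the number $r$ lies $m_\theta$-a.e.\ between $1$ and $\sqrt{f(v')/f(v)}$. Hence the expression in braces is bounded by $f(v)+f(v')\in L^1(m_\theta)$, and it converges to $2\sqrt{f(v)f(v')}$. This proves the formula.

(2) Either statement implies $\nu(|v|^\gamma)<\infty$. Equality holds in \eqref{sym} if and only if $\nu^\perp=0$ and $(f\e^{-2w})(v)=(f\e^{-2w})(v')$ for $m_\theta$-a.e.\ $(v,v')$. As $m_\theta$ is equivalent to Lebesgue measure, this means $\nu=\nu_{\theta,w}$.

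(3) Choose $0\le f_n\in C_c(\R^3)$ converging to $f$ a.e.\ and in $L^1((1+a_\theta)M_\theta)$. By truncation and mollification, choose $0\le g_n\in C_c(\R^3)$ such that $(1+a_\theta)g_nM_\theta\to(1+a_\theta)\nu^\perp$ weakly. Let $\e^{2w_n}=1+n(f_n+g_n)$. Then $\nu_{\theta,w_n}\to\nu$ and $\nu_{\theta,w_n}(a_\theta)\to\nu(a_\theta)$, while Fatou's lemma gives $\liminf_nG_\theta(\nu_{\theta,w_n})\ge G_\theta(\nu)$.
\end{proof}

\subsection{Relaxation to the Maxwellians}

We use the following result. Existence and uniqueness, together with the fact that conservative weak solutions are strong solutions, are in \cite{LM1}. The convergence is in \cite{LM2}, and is trivial for $\theta=0$.

\begin{thm}[Lu and Mouhot]\label{TLM}
For each $f_0\in\K$, equation \eqref{BE} has a unique conservative solution on $[0,\infty)$. If $f_0(|v|^2)=3\theta$, it converges to $M_\theta$ in total variation as $s\to\infty$.
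\end{thm}

Let $(g_n)$ be dense in the unit ball of $C_0(\R^3)$. We metrize $\K$ by $\sum_n2^{-n}|\mu(g_n)-\tilde\mu(g_n)|$, and let $D(\mu)\le2$ be the distance from $\mu$ to $\{M_\theta:\theta\in[0,1]\}$. For $g\in C_b(\R^3)$, the function $\scr Q(\cdot,g)$ is continuous on $\K$ and bounded by $C\|g\|_\infty$. By dominated convergence, it suffices to check \eqref{BE} for the functions $g_n$.

\begin{lem}\label{LE}
For every $A>0$,
$$\lim_{N\to\infty}\frac1{kt}\log\sup_{V\in\SN}\E_V\exp\Big[Ak\int_0^tD(\mu_s^N)\dd s\Big]=0.$$
\end{lem}

\begin{proof}
(a) We first recall why the energy of a solution cannot decrease, see \cite{MW}. For $g=|v|^2\wedge R$ we have
$$\Delta g\ge-(|v|^2\wedge|v_*|^2)1_{\{|v|^2+|v_*|^2>R\}}.$$
Since $|v-v_*|^\gamma(|v|^2\wedge|v_*|^2)\le2(|v|^\gamma|v_*|^2+|v|^2|v_*|^\gamma)$, the claim follows from \eqref{BE} as $R\to\infty$.

(b) For each $\vv>0$ there is $s_0>0$ such that every solution on $[0,s_0]$ satisfies $\int_0^{s_0}D(f_s)\dd s<\vv s_0$. Otherwise, take solutions violating this for $s_0=1,2,\dots$ and extend them to $[0,\infty)$ by Theorem \ref{TLM}. Solutions are uniformly Lipschitz, so they form a compact set for locally uniform convergence. Averaging the time shifts over $[0,s_0]$ and passing to a limit, we get a stationary random solution with $\E D(f_0)\ge\vv$. Its energy is bounded, stationary and nondecreasing, hence a.s.\ constant. Theorem \ref{TLM} then gives $D(f_s)\to0$ a.s., which contradicts stationarity.

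(c) For a c\`adl\`ag path $(\mu_s)$ in $\K$, let $Y_n(s)=\mu_s(g_n)-\mu_0(g_n)-\int_0^s\scr Q(\mu_r,g_n)\dd r$. There is $n_0$ such that
$$\max_{n\le n_0}\sup_{s\le s_0}|Y_n(s)|\le\frac1{n_0}\quad\text{implies}\quad\int_0^{s_0}D(\mu_s)\dd s<\vv s_0.$$
Indeed, by the Arzel\`a--Ascoli argument, counterexamples for $n_0\to\infty$ would have a subsequence converging uniformly to a solution which violates (b).

Take $\mu_s=\mu_s^N$. The total collision rate is at most $CN$, the jumps of $NY_n$ are bounded by $4$, and $\Omega_N\mu_V(g_n)=\scr Q(\mu_V,g_n)$. So $\exp[zNY_n(s)-Cz^2Ns]$ is a supermartingale for $|z|\le1$. By the maximal inequality,
$$\sup_V\PP_V\Big(\int_0^{s_0}D(\mu_s^N)\dd s\ge\vv s_0\Big)\le2n_0\e^{-cN}.$$
Since $1\le k=o(N)$, for large $N$ we obtain
$$\sup_V\E_V\,\e^{Ak\int_0^{s_0}D(\mu_s^N)\dd s}\le\e^{Ak\vv s_0}+2n_0\e^{2Aks_0-cN}\le\e^{2Ak\vv s_0}.$$
By the Markov property, the expectation in the lemma is at most $\e^{2Ak\vv(t+s_0)}$. As $\vv$ is arbitrary, the proof is finished.
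\end{proof}

\paragraph{Remark 3.1.} We will use $D$ as follows. Let $\Phi_N:\SN\to\R$ be uniformly bounded. Suppose that $\limsup\Phi_N(V^N)\le0$ whenever, along a subsequence, $V^N\in\SN$ and $\mu_{V^N}\to M_\theta$ for some $\theta\in[0,1]$. By compactness, for each $\vv>0$ there is $\delta>0$ such that $\Phi_N\le\vv$ on $\{D(\mu_V)<\delta\}$ for large $N$. Hence there is a constant $C_\vv$ such that
$$\Phi_N(V)\le\vv+C_\vv D(\mu_V),\qquad V\in\SN,\ N\text{ large}.$$

The next lemma gives the equilibrium cost of a cold gas. It is a special case of the static large deviations considered in \cite{BBBC}, and has a short direct proof.

\begin{lem}\label{LS}
\begin{enumerate}
\item[$(1)$] For $\theta\in[0,1]$, with the infimum over open sets $\scr O\subset\K$ containing $M_\theta$,
$$\inf_{\scr O}\limsup_{N\to\infty}\frac1N\log\pi_N(\mu_V\in\scr O)\le-h(\theta).$$
\item[$(2)$] Let $B_\theta=\big\{v:\big|\frac{|v|^2}{3N}-(1-\theta)\big|\le\frac1{\log N}\big\}$. For $\theta\in(0,1)$ we have $\pi_N(v_N\in B_\theta)=\e^{-Nh(\theta)+o(N)}$.
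\end{enumerate}
\end{lem}

\begin{proof}
The set $\SN$ is a sphere of radius $\sqrt{3N}$ in a space of dimension $3(N-1)$. Under $\pi_N$, the squared norm of the projection on a $d$-dimensional subspace of this space, divided by $3N$, has the Beta law with parameters $\frac d2$ and $\frac{3(N-1)-d}2$. In particular, $|v_N|^2/(3(N-1))$ has the Beta law with parameters $\frac32$ and $\frac32(N-2)$, which gives (2).

For (1) we may assume $\theta<1$. Take a small $\delta<1-\theta$, and $R$ with $M_\theta(|v|\ge R)<\delta$. The set
$$\scr O=\{\mu:\ \mu(|v|\ge R)<\delta,\ \mu(|v|^2\wedge R^2)<3(\theta+\delta)\}$$
is open and contains $M_\theta$. If $\mu_V\in\scr O$, there is a set $S$ of $n=\lceil\delta N\rceil$ labels with $\sum_{i\notin S}|v_i|^2\le3N(\theta+\delta)$. This sum dominates the squared norm of the projection of $V$ on $\{\sum_iv_i=0,\ v_i=0\text{ for }i\in S\}$. With $a=\frac32(N-n-1)$ and $b=\frac32n$, we deduce
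$$\pi_N(\mu_V\in\scr O)\le\binom Nn\frac{(\theta+\delta)^a}{a\,\mathrm B(a,b)}\le(\theta+\delta)^a\,\e^{CN\delta\log(1/\delta)}$$
for large $N$, where $\mathrm B$ is the Beta function. Now let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Collisions of fast particles}

Let $\scr U$ be the convex hull of finitely many continuous functions on $\R^3$ which have finite limits at infinity. Let $N'$ be $N$ or $N-1$. For a quantity $Y$ depending on the collision $(i,j,\sigma)$, we abbreviate
$$\langle Y\rangle=\frac1N\sum_{i<j\le N'}|v_i-v_j|^\gamma\int Y\dd\sigma.$$
For $u\in\scr U$, let $U$ be the increment of $\sum_{l\le k}u(v_l)$ in this collision. It is bounded, and vanishes unless $i\le k$. H\"older's inequality gives $\sum_{i\le k}|v_i|^\gamma\le k^{1-\gamma/2}(3N)^{\gamma/2}=o(N)$. Therefore, uniformly in $V\in\SN$ and $u\in\scr U$,
\begin{equation}\label{rates}
\langle1\rangle\le CN,\qquad\langle1_{\{i\le k\}}\rangle=o(N),
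\end{equation}
\begin{equation}\label{tag}
\langle\e^U-1\rangle=-\sum_{i\le k}\ell_u(\mu_V,v_i)+o(k).
\end{equation}
The error in \eqref{tag} comes from pairs of tagged particles, which contribute at most $C\frac kN\sum_{i\le k}|v_i|^\gamma$, and, if $N'=N-1$, from the omitted partner $N$, which contributes at most $CkN^{\gamma/2-1}$.

Let $\varphi(v)=|v|^{2-\gamma}$. When a fast particle hits a slow one, it keeps a fraction $\xi$ of its energy which is uniform on $[0,1]$. The relative increase of $\varphi$, summed over the pair, is then
$$Z=\xi^{1-\gamma/2}+(1-\xi)^{1-\gamma/2}-1,$$
which is a.s.\ positive. Let $\Psi_b(y)=(1-\e^{-by})/b$ for $b>0$, let $\Psi_0(y)=y$, and define
$$\psi_b(x)=x^{\gamma/2}\,\E\Psi_b(x^{1-\gamma/2}Z),\qquad b,x\ge0.$$
This function is jointly continuous, and
\begin{equation}\label{psi}
\psi_0(x)=x\,\E Z,\qquad b\psi_b(x)\uparrow x^{\gamma/2}\ \text{ as }b\uparrow\infty.
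\end{equation}

\begin{lem}\label{LF}
Let $b_N\ge0$ and $b_NN^{1-\gamma/2}\to b<\infty$. For $V\in\SN$ and $u\in\scr U$, set
$$\scr R_N(V,u)=\frac1N\big\langle\e^U\Psi_{b_N}(\Delta\varphi)\big\rangle,\qquad\scr E(V)=\frac1{3N}\sum_{i\le N'}|v_i|^2.$$
Then $\scr R_N$ is uniformly bounded. If, along a subsequence, $u_N\in\scr U$, $\mu_{V^N}\to M_\theta$ and $\scr E(V^N)\to\bar\theta$, then $\bar\theta\ge\theta$ and
$$\liminf\scr R_N(V^N,u_N)\ge\psi_b(3(\bar\theta-\theta)).$$
\end{lem}

\begin{proof}
We have $|\Delta\varphi|\le C(|v_i|^2+|v_j|^2)^{1-\gamma/2}\le CN^{1-\gamma/2}$. On this range the functions $\Psi_{b_N}$ are Lipschitz, uniformly in $N$. Hence
\begin{equation}\label{dom}
|v_i-v_j|^\gamma\big\{|\Delta\varphi|+|\Psi_{b_N}(\Delta\varphi)|\big\}\le C(|v_i|^2+|v_j|^2),
\end{equation}
and $\scr R_N$ is bounded.

(a) We remove the factor $\e^U$. Let
$$\omega(r)=\sup\Big\{\iint|u(v')-u(v)|\dd\sigma\,\mu(\mathrm dv_*):\ |v|\ge r,\ \mu\in\K,\ u\in\scr U\Big\}.$$
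For $|v|\ge r$ we have $|v-v_*|\ge r/2$ with $\mu$-probability at least $1-12r^{-2}$. So \eqref{cap} and the existence of limits at infinity imply $\omega(r)\to0$ as $r\to\infty$. By \eqref{dom}, replacing $\e^U$ with $1$ changes $\scr R_N$ by at most
$$\frac C{N^2}\sum_{i\le k}\sum_{j\le N}(|v_i|^2+|v_j|^2)\int|u(v_i')-u(v_i)|\dd\sigma\le C\Big\{(1+r^2)\frac kN+\omega(r)\Big\}.$$
As $r$ is arbitrary, this change is $o(1)$.

(b) Write $V^N=(v_1,\dots,v_N)$. Choose $r_N\to\infty$ so slowly that $r_N^2=o(N)$ and
$$\frac1N\sum_{i\le N'}|v_i|^21_{\{|v_i|\le r_N\}}\to3\theta.$$
Call $i\le N'$ slow if $|v_i|\le r_N$, and fast otherwise. Then
$$x_N:=\frac1N\sum_{i\text{ fast}}|v_i|^2\to3(\bar\theta-\theta),$$
so $\bar\theta\ge\theta$. The measures $\frac1N\sum_{i\text{ slow}}\delta_{v_i}$ converge to $M_\theta$ together with their second moments. For two slow particles, $\Psi_{b_N}(\Delta\varphi)=(1+o(1))\Delta\varphi$. By \eqref{dom}, the contribution of such pairs to $\scr R_N$ tends to $\scr Q(M_\theta,\varphi)=0$.

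(c) By \eqref{dom} and Chebyshev's inequality, any family of pairs in which both speeds exceed $\sqrt{r_N}$ contributes $O(1/r_N)$. It remains to consider a fast particle $i$ and a partner $j$ with $|v_j|\le\sqrt{r_N}$. There are $N(1-o(1))$ such partners, and $|v_j|/|v_i|\le r_N^{-1/2}$. By homogeneity we have, uniformly in such pairs and in $\sigma$,
$$|v_i-v_j|^\gamma=|v_i|^\gamma(1+o(1)),\qquad\Delta\varphi=|v_i|^{2-\gamma}(Z+o(1)),$$
where $Z$ is evaluated at the uniform variable $\xi=\frac12(1+\sigma\cdot v_i/|v_i|)$. Thus
$$\scr R_N(V^N,u_N)=\frac1N\sum_{i\text{ fast}}|v_i|^\gamma\,\E\Psi_{b_N}(|v_i|^{2-\gamma}Z)+o(1).$$
The function $\Psi_{b_N}(y)/y$ is nonincreasing on $(0,\infty)$, and $|v_i|^2\le Nx_N$ for fast $i$. So the first term on the right is at least
$$x_N\,\frac{\E\Psi_{b_N}((Nx_N)^{1-\gamma/2}Z)}{(Nx_N)^{1-\gamma/2}}=\psi_{b_NN^{1-\gamma/2}}(x_N),$$
which is understood as $0$ if $x_N=0$. This converges to $\psi_b(3(\bar\theta-\theta))$.
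\end{proof}

\section{Proofs of main results}

We first compare Kac's process with linear Boltzmann processes at the current temperature of the gas. To measure this temperature continuously on $\K$, let
$$\chi(v)=\e^{-|v|^2},\qquad T(\mu)=\tfrac12\{\mu(\chi)^{-2/3}-1\}.$$
Then $T(M_\theta)=\theta$, and $\mu(\chi)\in[\e^{-3},1]$ on $\K$ by Jensen's inequality.

Let $w_1,\dots,w_m$ be continuous functions on $\R^3$ with finite limits at infinity, and let $p_1,\dots,p_m$ be smooth nonnegative functions on $\R$ with sum $1$. Suppose that $\alpha=\lim N^{\gamma/2}/k$ exists in $[0,\infty]$. Let $A\ge0$, with $A=0$ if $\alpha=0$. Define
$$u_\mu=\sum_{l=1}^mp_l(T(\mu))\,w_l,\qquad W(\mu,v)=\ell_{u_\mu}(\mu,v)+A\psi_{A/\alpha}\big(3(1-T(\mu))^+\big),$$
where the last term is $0$ if $A=0$.

\begin{thm}\label{TM}
For each $\vv>0$ there is $C_\vv$ such that $W_\vv(\mu,v):=W(\mu,v)-\vv-C_\vv D(\mu)$ satisfies, for all large $N$,
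\begin{equation}\label{EXP}
\sup_{V\in\SN}\ \sup_{s\ge0}\ \E_V\exp\Big[\sum_{i\le k}\int_0^sW_\vv(\mu_r^N,V_i(r))\dd r\Big]\le\e^{Ck}.
\end{equation}
\end{thm}

\begin{proof}
Let $b_N=Ak/N$, so that $b_NN^{1-\gamma/2}\to A/\alpha$ (read as $0$ if $A=0$). Consider
$$F(V)=\exp\Big[\sum_{i\le k}u_{\mu_V}(v_i)-b_N\sum_{j\le N}\varphi(v_j)\Big].$$
Then $|\log F|\le Ck$, and $F(V(s))\exp[-\int_0^s(\Omega_NF/F)(V(r))\dd r]$ is a martingale. So it suffices to show that Remark 3.1 applies to
$$\Phi_N(V)=\frac1k\Big\{\frac{\Omega_NF}F(V)+\sum_{i\le k}W(\mu_V,v_i)\Big\}.$$

Fix $V$ and use the notation of Subsection 3.3 with $N'=N$ and the frozen function $u=u_{\mu_V}$. In the collision $(i,j,\sigma)$, the increment of $\log F$ is $U-b_N\Delta\varphi+\eta$, where $\eta$ accounts for the change of $u_{\mu_V}$. Now $u_\mu$ depends smoothly on $y=\mu(\chi)$, and $y$ changes by $\Delta\chi/N$. With $\kappa=\sum_{l\le k}\partial_yu_{\mu_V}(v_l)=O(k)$, Taylor's formula gives
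$$\eta=\frac\kappa N\Delta\chi+O\Big(\frac k{N^2}+\frac{1_{\{i\le k\}}}N\Big),\qquad|\eta|\le\frac{Ck}N.$$
Since $U$ and $b_N\Delta\varphi$ are bounded,
$$\e^{U-b_N\Delta\varphi+\eta}-1=(\e^U-1)-b_N\e^U\Psi_{b_N}(\Delta\varphi)+\eta+O\big(\eta^2+|\eta|1_{\{i\le k\}}+|\eta|\,b_N|\Delta\varphi|\big).$$
We apply $\langle\cdot\rangle$ to both sides. By \eqref{rates}, $\langle\eta\rangle=\kappa\scr Q(\mu_V,\chi)+o(1)$. By \eqref{rates} and \eqref{dom}, the last term contributes $O(k^2/N)+o(k)=o(k)$. Together with \eqref{tag}, this yields
$$\Phi_N(V)=\frac\kappa k\scr Q(\mu_V,\chi)-A\scr R_N(V,u_{\mu_V})+A\psi_{A/\alpha}\big(3(1-T(\mu_V))^+\big)+o(1)$$
uniformly on $\SN$. Hence $\Phi_N$ is uniformly bounded. If $\mu_{V^N}\to M_\theta$, then $\scr Q(\mu_{V^N},\chi)\to0$ and $T(\mu_{V^N})\to\theta$. Lemma \ref{LF} with $\bar\theta=1$ then gives $\limsup\Phi_N(V^N)\le0$.
\end{proof}

\subsection{Proof of Theorems \ref{T1}(1) and \ref{T2}}

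We treat the two results together. In the setting of Theorem \ref{T1}(1) we have $\alpha=\infty$, and we put $\beta=0$ in \eqref{I}. Then $\I(\delta_{M_1}\otimes\nu)=J_1(\nu)$, and $\I=\infty$ at all other measures. It is enough to prove the following assertions, where $O$ denotes open subsets of $\scr P(\K\times\R^3)$.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{R\to\infty}\limsup_{N\to\infty}\frac1{kt}\log\PP\big(\Gamma_N(|v|^{\gamma/2})>R\big)=-\infty$.
\item[(b)] For every $\Gamma$, $\displaystyle\ \inf_{O\ni\Gamma}\limsup_{N\to\infty}\frac1{kt}\log\PP(\Gamma_N\in O)\le-\I(\Gamma)$.
\item[(c)] For every $\Gamma$ and $O\ni\Gamma$, $\displaystyle\ \liminf_{N\to\infty}\frac1{kt}\log\PP(\Gamma_N\in O)\ge-\I(\Gamma)$.
\end{enumerate}
Indeed, by \cite[Theorem 4.1.11]{DZ}, (b) and (c) imply that $\I$ is lower semicontinuous and that the weak LDP holds. Assertion (a) gives exponential tightness, so the LDP for $\Gamma_N$ follows from \cite[Lemma 1.2.18]{DZ}. The contraction principle then gives the LDP for $L_N$.

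\paragraph{Proof of (a).} Apply Theorem \ref{TM} with $m=1$, $w_1=w_*$ and $A=0$. By Lemma \ref{L1}(2),
$$\E\exp\big[kt\{c\,\Gamma_N(|v|^{\gamma/2})-C\}\big]\le\e^{Ck}.$$
So (a) follows from Chebyshev's inequality.

\paragraph{Proof of (b).} If $\Gamma(D)>0$, Lemma \ref{LE} shows that the left-hand side of (b) is $-\infty$. Otherwise $\Gamma$ has the form \eqref{form}. Take $w_1,\dots,w_m\in C_c(\R^3)$. As in Lemma \ref{L1}(1), $W_\vv$ is bounded and continuous, and $\Gamma(W_\vv)=\Gamma(W)-\vv$. By \eqref{EXP}, $\E\,\e^{kt\Gamma_N(W_\vv)}\le\e^{Ck}$. Hence, for any initial distribution, the left-hand side of (b) is at most $-\Gamma(W)$.

In the stationary case we improve this bound. Let $\theta_0=\min\operatorname{supp}\rho$, and let $\scr O\subset\K$ be an open set containing $M_{\theta_0}$. By reversibility, given $V(s)$, the process after time $s$ and the reversed process before time $s$ are independent Kac processes started at $V(s)$. Applying \eqref{EXP} to both of them, we get
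$$\E\big[1_{\{\mu_s^N\in\scr O\}}\e^{kt\Gamma_N(W_\vv)}\big]\le\e^{2Ck}\pi_N(\mu_V\in\scr O),\qquad s\in[0,t].$$
Averaging over $s$ gives
$$\E\big[\Gamma_N(\scr O\times\R^3)\,\e^{kt\Gamma_N(W_\vv)}\big]\le\e^{2Ck}\pi_N(\mu_V\in\scr O).$$
The mass of the open set $\scr O\times\R^3$ is positive under $\Gamma$, so it is bounded away from $0$ on a neighbourhood of $\Gamma$. By Lemma \ref{LS}(1), the left-hand side of (b) is at most $-\Gamma(W)-\beta h(\theta_0)$.

It remains to optimize $W$. Let $(w_l)_{l\ge1}$, with $w_1=0$, enumerate the countable set in Lemma \ref{L1}(1), and put $j_l(\theta)=\nu_\theta(\ell_{w_l}(M_\theta,\cdot))$. These functions are bounded and measurable. By concavity of $w\mapsto\ell_w$,
$$\Gamma(W)\ge\int\sum_{l\le m}p_l(\theta)j_l(\theta)\,\rho(\mathrm d\theta)+\int A\psi_{A/\alpha}(3(1-\theta))\,\rho(\mathrm d\theta).$$
Smooth partitions of unity approximate Borel partitions in $L^1(\rho)$. So the first integral can be made arbitrarily close to $\int\max_{l\le m}j_l\dd\rho$, which increases to $\int J_\theta(\nu_\theta)\rho(\mathrm d\theta)$ as $m\to\infty$. If $0<\alpha\le\infty$, then by \eqref{psi} the second integral increases to $\int\alpha\lambda\dd\rho$ as $A\to\infty$. If $\alpha=0$, both quantities are zero. This proves (b).

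\paragraph{Proof of (c).} We may assume $\I(\Gamma)<\infty$. The proof has four steps.

\smallskip\noindent(c1) \emph{Reduction to finitely many temperatures.} In \eqref{form}, replace $\rho$ by the empirical measure of $n$ independent samples from $\rho$. By the strong law of large numbers, the resulting measures a.s.\ converge to $\Gamma$, and the upper limit of their $\I$-values is at most $\I(\Gamma)$. If the temperature $0$ occurs, then $\beta=0$ and $\alpha<\infty$, and by Lemma \ref{LJ}(1) it may be replaced with a small positive one. In view of Lemma \ref{LJ}(3), it suffices to consider
$$\Gamma=\sum_{l=1}^mq_l\,\delta_{M_{\theta_l}}\otimes\nu_{\theta_l,w_l},\qquad0<\theta_1<\dots<\theta_m\le1,\quad q_l>0,\quad w_l\in C_c(\R^3).$$
Let $t_0=0$, $t_l=(q_1+\dots+q_l)t$, and
$$H=\alpha\sum_lq_l\lambda(\theta_l)+\beta h(\theta_1)<\infty.$$

\smallskip\noindent(c2) \emph{Control of the energy.} We construct a law $\tilde\PP\ll\PP$ on paths up to time $t$ such that
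\begin{equation}\label{Pt}
\log\frac{\mathrm d\tilde\PP}{\mathrm d\PP}\le kt\{H+o(1)\}.
\end{equation}
If $\theta_1=1$, take $\tilde\PP=\PP$ and $N'=N$. Otherwise $\alpha,\beta<\infty$, so we are in the setting of Theorem \ref{T2} and $k\to\infty$. In this case let $N'=N-1$ and define $\tilde\PP$ as follows.
\begin{itemize}
\item The initial law is $\pi_N(\,\cdot\,|\,v_N\in B_{\theta_1})$, and the pairs $i<j\le N-1$ collide at their usual rates.
\item Particle $N$ collides only at times $\tau_1,\dots,\tau_{m-1}$, which are independent, with $\tau_l$ uniform on $[t_l,t_l+1]$.
\item At time $\tau_l$ its partner is uniform among the labels $k<j<N$ with $|v_j|\le3$, and $\sigma$ is uniform on the set where $v_N'\in B_{\theta_{l+1}}$.
\end{itemize}
For large $N$ there are at least $N/2$ admissible partners. Just before $\tau_l$ we have $v_N\in B_{\theta_l}$, and the collision gives $|v_N'|^2=\xi|v_N|^2+O(\sqrt N)$, with $\xi$ uniform on $[0,1]$ under $\mathrm d\sigma$. Since $\theta_l<\theta_{l+1}\le1$, the admissible set of $\sigma$ has measure at least $1/(2\log N)$. So the conditional density of $(\tau_l,j,\sigma)$ under $\tilde\PP$ is at most $4N^{-1}\log N$. For large $N$ this is smaller than the intensity $N^{-1}|v_N-v_j|^\gamma\ge cN^{\gamma/2-1}$ of the same collision under $\PP$. Finally, the total collision rate of particle $N$ under $\PP$ is at most $|v_N|^\gamma+3$. The likelihood ratio formula for jump processes gives
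$$\log\frac{\mathrm d\tilde\PP}{\mathrm d\PP}\le-\log\pi_N(v_N\in B_{\theta_1})+\int_0^t\{|V_N(s)|^\gamma+3\}\dd s,\qquad\tilde\PP\text{-a.s.}$$
The integral equals $tN^{\gamma/2}\{\sum_lq_l\lambda(\theta_l)+o(1)\}$. With Lemma \ref{LS}(2), this proves \eqref{Pt}. In both cases, $\tilde\PP$-a.s.,
\begin{equation}\label{en}
|\scr E(V(s))-\theta_l|\le\frac1{\log N},\qquad s\in[t_{l-1}+1,t_l].
\end{equation}

\smallskip\noindent(c3) \emph{Control of the tagged particles.} Let $\QQ$ be obtained from $\tilde\PP$ by multiplying, during $[t_{l-1},t_l)$, the rate of each collision $(i,j,\sigma)$ with $i<j\le N'$ by $\e^U$, where $u=w_l$. Let $\Gamma_N^l$ be the analogue of $\Gamma_N$ for this time interval, so that $\Gamma_N=\sum_lq_l\Gamma_N^l$.

The collisions at the times $\tau_l$ involve no tagged particle. So the sum of $U$ over the collisions in $[t_{l-1},t_l)$ telescopes, and is $O(k)$. By Girsanov's formula, \eqref{tag} and \eqref{Pt},
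\begin{equation}\label{Q}
\log\frac{\mathrm d\QQ}{\mathrm d\PP}\le kt\Big\{\sum_lq_l\Gamma_N^l(\ell_{w_l})+H+o(1)\Big\}\le Ckt,\qquad\QQ\text{-a.s.},
\end{equation}
where $o(1)$ is deterministic. Combining this with (a) and Lemma \ref{LE}, we see that the laws of $(\Gamma_N^l)_{l\le m}$ under $\QQ$ are tight, and that $\E_\QQ\Gamma_N(D)\to0$.

We now show that the particles $1,\dots,N'$ hide no energy. Apply Dynkin's formula under $\QQ$ to $\mu_s^N(\varphi)\in[0,3]$. Apart from at most $m-1$ jumps at the times $\tau_l$, its drift on $[t_{l-1},t_l)$ is $\scr R_N(V(s),w_l)$ with $b_N=0$. Hence
$$\E_\QQ\sum_l\int_{t_{l-1}}^{t_l}\scr R_N(V(s),w_l)\dd s\le3m.$$
On the other hand, Lemma \ref{LF}, \eqref{psi} and Remark 3.1 give, for each $\vv>0$ and large $N$,
$$3(\E Z)\,|\scr E(V)-T(\mu_V)|\le\scr R_N(V,w_l)+\vv+C_\vv D(\mu_V).$$
Therefore $\frac1t\E_\QQ\int_0^t|\scr E(V(s))-T(\mu_s^N)|\dd s\to0$. By \eqref{en}, every limit law of $(\Gamma_N^l)_{l\le m}$ under $\QQ$ is carried by the closed set of tuples of the form $(\delta_{M_{\theta_l}}\otimes\nu_l)_{l\le m}$.

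\smallskip\noindent(c4) \emph{Identification of the limit.} Pass to a subsequence which realizes the lower limit in (c) and along which these laws converge. Take a point $(\delta_{M_{\theta_l}}\otimes\nu_l)_{l\le m}$ in the support of the limit law, and let $\Gamma'=\sum_lq_l\delta_{M_{\theta_l}}\otimes\nu_l$. Each neighbourhood of this point has $\QQ$-probability bounded away from $0$ for large $N$. Since the $\ell_{w_l}$ are bounded and continuous, \eqref{Q} implies that, along the subsequence,
\begin{equation}\label{low}
\liminf\frac1{kt}\log\PP(\Gamma_N\in O')\ge-\sum_lq_l\,\nu_l(\ell_{w_l}(M_{\theta_l},\cdot))-H
\end{equation}
for every open $O'\ni\Gamma'$. The $\theta_l$ are distinct, so $\I(\Gamma')=\sum_lq_lJ_{\theta_l}(\nu_l)+H$. Comparing \eqref{low} with (b) at $\Gamma'$, we obtain
$$\sum_lq_lJ_{\theta_l}(\nu_l)\le\sum_lq_l\,\nu_l(\ell_{w_l}(M_{\theta_l},\cdot)).$$
By \eqref{J}, equality holds term by term, and Lemma \ref{LJ}(2) gives $\nu_l=\nu_{\theta_l,w_l}$. Thus $\Gamma'=\Gamma$, and \eqref{low} with $O'=O$ is assertion (c).\qed

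\subsection{Proof of Theorem \ref{T1}(2)}

We verify (a)--(c) for $\Gamma_t=\frac1t\int_0^t\delta_{(f_s,X(s))}\dd s$, with speed $t$ and with $\alpha=\infty$. By Theorem \ref{TLM}, the first marginal of $\Gamma_t$, which is deterministic, converges to $\delta_{M_1}$. For bounded $w$,
$$Y^w(t)=\exp\big[w(X(t))-w(X(0))+t\Gamma_t(\ell_w)\big]$$
is a positive local martingale, so $\E\,\e^{t\Gamma_t(\ell_w)}\le\e^{2\|w\|_\infty}$. The choice $w=w_*$ gives (a). The choice $w\in C_c(\R^3)$ gives (b) at the measures $\delta_{M_1}\otimes\nu$. Any other measure has a neighbourhood which $\Gamma_t$ does not visit for large $t$.

By Lemma \ref{LJ}(3), it suffices to prove (c) at $\delta_{M_1}\otimes\nu_{1,w}$ with $w\in C_c(\R^3)$. Then $Y^w$ is bounded on bounded time intervals, so $\QQ=Y^w(t)\PP$ is a probability measure. It satisfies \eqref{Q} with $k=m=1$ and $H=0$. By (a), the laws of $\Gamma_t$ under $\QQ$ are tight, and their limits are carried by measures $\delta_{M_1}\otimes\nu$. Step (c4) now applies without change.\qed

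\subsection{Proof of Theorem \ref{T3}}

Let $\theta\in[0,1)$. By Lemma \ref{LJ}(2) with $w=0$, $J_1$ vanishes only at $M_1$. Since $J_\theta(M_\theta)=0$, we get $\Lambda(\theta)\ge J_1(M_\theta)>0$. For the upper bound, Lemma \ref{LJ}(1) gives
$$J_1(\nu)-J_\theta(\nu)=\nu(a_1-a_\theta)+G_\theta(\nu)-G_1(\nu),$$
so it suffices to prove
\begin{enumerate}
\item[(I)] $a_1-a_\theta\le C(1-\theta)$;
\item[(II)] $G_\theta-G_1\le C(1-\theta)$.
\end{enumerate}

\paragraph{For (I).} We have $a_\theta(v)=\E|v-r\zeta|^\gamma$, where $r=\sqrt\theta$ and $\zeta$ has law $M_1$. For $r\in[\frac12,1]$, the derivative in $r$ is bounded by $\E\{|\zeta||v-r\zeta|^{\gamma-1}\}\le C$, uniformly in $v$. For $r<\frac12$ we use $a_1-a_\theta\le\E|\zeta|^\gamma$.

\paragraph{For (II).} We may assume $\theta>0$. Let $\varrho$ and $k_\theta(v,\cdot)$ be the Lebesgue densities of $\nu-\nu^\perp$ and $K_\theta(v,\cdot)$. By the symmetry of $m_\theta$,
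$$G_\theta(\nu)=\iint\sqrt{\varrho(v)k_\theta(v,v')\,\varrho(v')k_\theta(v',v)}\dd v\dd v'.$$
Since $M_\theta\le\theta^{-3/2}M_1$, we have $k_\theta\le\theta^{-3/2}k_1$ and hence $G_\theta\le\theta^{-3/2}G_1$. So (II) follows once $G_\theta$ is bounded uniformly in $\theta\in(0,1]$.

As in \eqref{sym}, $G_\theta(\nu)\le\sup(K_\theta g/g)$ for any positive Borel function $g$. Take $g=\e^{|v|^2/(4\theta)}$. By scaling, the supremum is $\theta^{\gamma/2}$ times its value at $\theta=1$. The variable $|v'|^2$ is uniform on an interval of length $d=|v+v_*||v-v_*|$ whose right endpoint is at most $|v|^2+|v_*|^2$. Thus
$$\int\e^{|v'|^2/4}\dd\sigma\le\e^{(|v|^2+|v_*|^2)/4}\,\{1\wedge(4/d)\}\le\e^{(|v|^2+|v_*|^2)/4}\,(4/d)^\gamma.$$
For $\theta=1$ this gives
$$\frac{K_1g}g(v)\le4^\gamma\int|v+v_*|^{-\gamma}\e^{|v_*|^2/4}M_1(\mathrm dv_*)\le C,$$
which proves (II).

\

Finally, taking $\Gamma=\delta_{M_\theta}\otimes\nu$ we obtain
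$$I_{\alpha,\beta}(\nu)\le J_\theta(\nu)+\alpha\lambda(\theta)+\beta h(\theta),\qquad\theta\in[0,1].$$
For $\theta=1$ this reads $I_{\alpha,\beta}\le J_1$. If \eqref{crit} fails at some $\theta$, it gives $I_{\alpha,\beta}(\nu)<J_1(\nu)$ for some $\nu$. Conversely, assume \eqref{crit}, and let $\Gamma$ have second marginal $\nu$ and $\I(\Gamma)<\infty$. Since $h$ is decreasing and $J_1$ is a supremum of linear functionals,
$$\I(\Gamma)\ge\int\{J_\theta(\nu_\theta)+\alpha\lambda(\theta)+\beta h(\theta)\}\,\rho(\mathrm d\theta)\ge\int J_1(\nu_\theta)\,\rho(\mathrm d\theta)\ge J_1(\nu).$$
Hence $I_{\alpha,\beta}=J_1$. The assertions on $\alpha_c$ and $\beta_c$ follow, because $\lambda(\theta)\ge1-\theta$ and $h(\theta)\ge1-\theta$.\qed

\end{document}
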